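\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Wave breaking in the bidirectional Whitham equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove wave breaking for the system which couples the dispersion relation of water waves to the full nonlinearity of the shallow water equations. For certain smooth initial data with positive depth, the velocity stays bounded, while its slope and the surface elevation become infinite at one point in finite time. This removes the truncation of the nonlinearity in a theorem of Hur and Tao and answers a question they raised.
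\end{abstract}

\maketitle

\section{Introduction}

Whitham \cite{Whitham} asked for simple equations which keep the dispersion of water waves and still allow \emph{wave breaking}: a bounded solution whose slope becomes infinite in finite time. The shallow water equations break but have no dispersion, and the Korteweg--de Vries equation has too much dispersion to break. For waves traveling in one direction he proposed
\begin{equation}\label{E:W}
\partial_t\eta+\mathcal M^{1/2}\partial_x\eta+\tfrac32\eta\partial_x\eta=0,
\qquad \widehat{\mathcal Mf}(\xi)=\frac{\tanh\xi}{\xi}\widehat f(\xi).
\end{equation}
Hur \cite{Hur} proved wave breaking in \eqref{E:W}, and Saut and Wang \cite{SW} gave a simpler proof in Sobolev spaces. Yang \cite{Yang}, for the Burgers--Hilbert equation, and Oh and Pasqualotto \cite{OP}, for a class containing \eqref{E:W}, constructed singularities modeled on self-similar solutions of the Burgers equation.

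For waves traveling in both directions, Hur and Tao \cite{HT} and Hur and Pandey \cite{HP} proposed the \emph{bidirectional Whitham}, or \emph{Boussinesq--Whitham}, equations
\begin{equation}\label{E:BW}
\begin{aligned}
&\partial_t\eta+\partial_x(u(1+\eta))=0,\\
&\partial_tu+\mathcal M\partial_x\eta+u\partial_xu=0.
\end{aligned}
\end{equation}
Here $1+\eta$ is the depth, $u$ is the velocity, and the nonlinearity parameter has been scaled out. The system exhibits the Benjamin--Feir instability \cite{HP}. Paulsen \cite{Paulsen} proved that it is well posed for long times in the weakly nonlinear regime, under the non-cavitation condition $\inf(1+\eta)>0$.

Hur and Tao proved wave breaking, for steep Gevrey data, after deleting the term $\eta\partial_xu$, that is, for
\begin{equation}\label{E:trunc}
\partial_t\eta+\partial_xu+u\partial_x\eta=0,\qquad
\partial_tu+\mathcal M\partial_x\eta+u\partial_xu=0.
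\end{equation}
They left open whether \eqref{E:BW} itself breaks, and what becomes of $\eta$. Blowup for Boussinesq--Whitham systems is still listed as open in \cite{LSSW}. We answer both questions for \eqref{E:BW}.

\begin{theorem}[Wave breaking in \eqref{E:BW}]\label{thm:main}
For every $U>0$ there exist $T>0$, an even $\eta_0\in H^\infty(\R)$ and an odd $u_0\in H^\infty(\R)$ with the following properties. The solution of \eqref{E:BW} with these initial data belongs to $C^\infty([0,T);H^\infty\times H^\infty)$ and satisfies
\[
\sup_{\R\times[0,T)}|u|\le U,\qquad \inf_{\R\times[0,T)}(1+\eta)>0,
\]
but
\[
(T-t)\,\partial_xu(0,t)\to-1\quad\text{and}\quad \eta(0,t)=(T-t)^{-1+o(1)}\qquad\text{as }t\to T-.
\]
Moreover, $|\partial_xu|\le 3/(T-t)$ everywhere. For each $b>0$, the functions $\eta$, $u$ and all their $x$-derivatives remain bounded on $|x|\ge b$.
\end{theorem}

Thus $u$ breaks at a single point, the bottom stays wet, and the elevation forms an unbounded spike. The data are specially constructed and $\eta_0$ is large. Unlike \cite{HT}, we do not give a criterion in terms of the initial slope, and we do not claim that the singularity is stable.

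The breaking results above treat the dispersion as a perturbation of the Burgers equation, and this fails for \eqref{E:BW}. At a generic Burgers singularity the terms $\partial_tu$ and $u\partial_xu$ have size $(T-t)^{-1/2}$. In \eqref{E:trunc} the elevation then grows logarithmically, so that $\mathcal M\partial_x\eta$ is negligible. In \eqref{E:BW} it would grow like $(T-t)^{-1}$, and the dispersion would dominate.

We use another mechanism. Reverse time, so that the fluid expands out of the singularity. At small scales the particles repel one another logarithmically, and the expansion acts on them like friction. Suppose that the mass of the expanding core is $t^{2\gamma}$, with $\gamma$ small. Then the core follows the overdamped dynamics of a logarithmic gas, which reduces to the complex Burgers equation; see \cite{RS,GGL}. That equation has a self-similar solution given by the Lambert function. We join it, through a distant front, to particles in almost free flight, and obtain a connected family of approximate profiles. We then move along the family so that $\gamma\to0$ as $t\to0$, which is what makes the solution infinitely smooth. An energy estimate corrects the result to an exact solution.

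Constructing a singular solution by compactness, starting near the singular time, goes back to Merle \cite{Merle}. The stabilizing effect of expansion is familiar from the work of Grassin \cite{Grassin}; see \cite{CJL} for Riesz interactions.

\subsection*{Remarks on related models}
At high frequencies \eqref{E:BW} is the pressureless Euler--Riesz system with a repulsive logarithmic potential. Choi and Jeong \cite{CJ} proved local well-posedness for that system, and their blowup results require a pressure. For the pressureless Euler--Poisson system, whose force is smoother, Bae, Kim and Kwon \cite{BKK} found singularities of Burgers type with unbounded density. The singularity in Theorem~\ref{thm:main} is closer in spirit to the implosions of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}, although here the velocity is bounded.

\section{Local well-posedness}

We use the mass $\alpha$ as a Lagrangian label. Write $\Delta f=f(\alpha)-f(\beta)$. The operator $-\mathcal M\partial_x$ is convolution with the odd kernel $K(x)=1/(2\sinh\frac{\pi x}{2})$; see \cite{HT}. Hence the substitution
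\begin{equation}\label{E:Euler}
1+\eta(X(\alpha,t),t)=1/X_\alpha(\alpha,t),\qquad u(X(\alpha,t),t)=X_t(\alpha,t)
\end{equation}
turns \eqref{E:BW} into
\begin{equation}\label{E:X}
X_{tt}=F[X]:=\PV\int K(\Delta X)\,d\beta .
\end{equation}
Let $\mathcal L_X\zeta=\PV\int|K'(\Delta X)|\Delta\zeta\,d\beta$. This operator is symmetric, and
$\langle\mathcal L_X\zeta,\zeta\rangle=\frac12\iint|K'(\Delta X)|(\Delta\zeta)^2$.
If $X=\bar X+\xi$ and $X^\theta=\bar X+\theta\xi$, then
\begin{equation}\label{E:diff}
F[X]-F[\bar X]=-\int_0^1\mathcal L_{X^\theta}\xi\,d\theta .
\end{equation}
Moreover, with $\vartheta(x)=\frac{\pi x}2(2\coth\frac{\pi x}2-\tanh\frac{\pi x}2)$,
\begin{equation}\label{E:Kt}
\partial_t\log|K'(\Delta X)|=-\vartheta(\Delta X)\frac{\Delta X_t}{\Delta X},
\qquad 1\le\vartheta(x)\le2+\pi|x|.
\end{equation}

Throughout, $\|\cdot\|$ is the $L^2$ norm and $\langle a\rangle=(1+a^2)^{1/2}$. For $0<m\le1$, let
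\[
w=(\alpha^2+m^2)^{1/2}/\langle\alpha\rangle,\qquad Z=w\partial_\alpha,\qquad\lambda=1+\log(w/m),
\]
and let $w_*$, $\lambda_*$ be the larger of the values at $\alpha$ and $\beta$. If $m=1$ then $w=\lambda=1$.

\begin{lemma}\label{lem:comm}
Let $k\ge1$ and $\bar X-\alpha,\ \xi\in H^\infty$. Let $X=\bar X+\xi$. Assume that
\begin{gather*}
(\nu w)^{-1/2}\lambda\le\bar X_\alpha\le\Gamma,\qquad X_\alpha\ge\bar X_\alpha/\Gamma,\\
|Z^j\bar X_\alpha|\le\Gamma\lambda^{1/(2k+2)}\bar X_\alpha\quad(j\le k+1),\qquad
|Z^j\xi_\alpha|\le\Gamma\bar X_\alpha\quad(j\le\tfrac k2+1).
\end{gather*}
Then, with $C$ depending only on $k$ and $\Gamma$,
\[
\big\|\lambda^{1/2}\big(Z^k(F[X]-F[\bar X])+\mathcal L_XZ^k\xi\big)\big\|\le C\nu\sum_{j\le k}\|Z^j\xi\|,
\]
and $\|\mathcal L_{X^\theta}\zeta\|\le C\nu(\|\zeta\|+\|Z\zeta\|)$ for $0\le\theta\le1$.
\end{lemma}

The proof is in Appendix~\ref{app}.

\begin{theorem}[Local well-posedness]\label{thm:lwp}
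If $X-\alpha,\ X_t\in H^\infty$ and $\inf X_\alpha>0$ initially, then \eqref{E:X} has a unique local solution with the same properties. It continues as long as $\|X-\alpha\|_{H^7}+\|X_t\|_{H^7}+1/\inf X_\alpha$ is bounded. Each higher Sobolev norm is controlled by this bound, the elapsed time and a Sobolev norm of the data.
\end{theorem}

\begin{proof}
Let $\Pi$ be the Fourier projection onto a large interval. We solve the ordinary differential equation $\zeta_{tt}=\Pi F[X]$, $X=\alpha+\zeta$, in the range of $\Pi$, with projected data. Let
\[
E_k=\|\zeta\|_{H^k}^2+\|\zeta_t\|_{H^k}^2+\sum_{j=1}^k\langle\mathcal L_X\partial_\alpha^j\zeta,\partial_\alpha^j\zeta\rangle .
\]
Since $\Pi\zeta_t=\zeta_t$, the projection drops out of $dE_k/dt$. We apply \eqref{E:diff}, \eqref{E:Kt} and Lemma~\ref{lem:comm} with $m=1$ and $\bar X=\alpha$, for which $F[\bar X]=0$. This gives $dE_k/dt\le CE_k$, where $C$ depends on $k$, $\inf X_\alpha$, $\|\zeta_t\|_{H^7}$ and $\|\zeta\|_{H^{\max(7,k-1)}}$.

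The case $k=7$ yields a time of existence independent of $\Pi$, and induction on $k$ bounds all the $E_k$. A subsequence converges to a solution. The same inequalities for this solution prove the last two assertions. If $\xi$ is the difference of two solutions, Gronwall's inequality for $\|\xi_t\|^2+\int_0^1\langle\mathcal L_{X^\theta}\xi,\xi\rangle\,d\theta$ proves uniqueness.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Since \eqref{E:X} is reversible, we seek a solution on $(0,T]$ which is singular at $t=0$.

Let $F_0$ be defined like $F$, with the kernel $K_0(x)=1/(\pi x)$. For $\gamma>0$ and an odd increasing function $v=v(a)$, let
\[
X_v(\alpha,t)=\gamma^{-1/2}t^{1+\gamma}v(\alpha t^{-2\gamma}),\qquad p=\frac{1+\gamma}{2\gamma},\qquad D=a\partial_a.
\]
Then $\partial_t^2X_v-F_0[X_v]=\gamma^{1/2}t^{\gamma-1}\mathcal R(\alpha t^{-2\gamma})$, where
\[
\mathcal R=(1+\gamma-2\gamma D)(1-2D)v-F_0[v].
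\]

\begin{lemma}[Profiles]\label{lem:profile}
There are constants $c_0>0$ and $\Gamma_k\ge2$ such that, for all small $\gamma_*$, there is a set $\mathcal S\subset(0,\gamma_*]\times C^\infty(\R)$ of pairs $(\gamma,v)$, with $v$ odd and $v'(0)=1$, having the following properties.

\textup{(i)} For $0<\gamma_1\le\gamma_*$, the set $\mathcal S\cap\{\gamma\ge\gamma_1\}$ is compact. It contains a connected set on which $\gamma$ takes every value in $[\gamma_1,\gamma_*]$.

\textup{(ii)} With $\lambda_0=1+\log\langle a\rangle$,
\begin{gather*}
v'\ge2c_0\langle a\rangle^{-1/2}\lambda_0,\qquad
|(\langle a\rangle\partial_a)^kv'|\le\tfrac12\Gamma_k(1+\log\lambda_0)^{\Gamma_k}v',\\
\frac1{3\langle a\rangle}-\frac\gamma5\le1-\gamma-2\gamma\frac{av''}{v'}\le\frac32 .
\end{gather*}

\textup{(iii)} $\mathcal R$ is supported in a fixed interval, and $\|\mathcal R\|_{C^k}\le C_k\gamma$ for every $k$.

\textup{(iv)} For $a\ge1$ we have $v=\kappa a^p+\kappa'a^{1/2}+O(a^{-1/(8\gamma)})$, where $\kappa>0$ and $\kappa'$ are continuous on $\mathcal S$. The remainder obeys the same bound after applying $D^k$, uniformly for $\gamma\ge\gamma_1$.
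\end{lemma}

\subsection*{Proof of Lemma~\ref{lem:profile}: preliminaries}
We look for $v$ as the inverse of $M(y)=\int_0^yR$, where $R$ is even. Let
\[
\mathcal CR(z)=\frac1\pi\int\frac{R(x)}{z-x}\,dx\qquad(\Im z>0),
\]
the integral being taken symmetrically at infinity. Its boundary value is $\mathcal HR-iR$, where $\mathcal H$ is the Hilbert transform. Put $h=\mathcal HR$ and $q=2M/R$, and introduce the following functions of $\sigma=\log y$:
\[
r=R/y,\qquad A=-h/y,\qquad s=y/q,\qquad n=4M/(\pi y^2).
\]
At $y=v(a)$ we have $F_0[v]=h$ and $2Dv=q$. Therefore
\begin{gather}
r=\tfrac\pi2ns,\qquad n'=2(s-1)n,\qquad D=(2s)^{-1}\partial_\sigma,\label{E:rn}\\
\mathcal R=y-h-q+\gamma(qq_y-2q+y)=ys^{-3}\big(\Phi(s,A)-\gamma s'\big),\label{E:res}
\end{gather}
where $\Phi(s,A)=s^2(s-1)+\gamma s(1-s)^2+As^3$.

Let $|\cdot|_{k,\sigma}$ be the norm of $C^{k,1/2}[\sigma,\sigma+1]$. For $z=e^{\sigma+i\theta}$, $0\le\theta\le\pi$, the function
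\[
\mathcal T_\theta r(\sigma)=-\frac{\mathcal CR(z)}z-\frac2\pi\int_\sigma^\infty r
\]
is the convolution of $r$ with $\frac2\pi\big((1-e^{2(\sigma+i\theta)})^{-1}-1_{\sigma<0}\big)$. Near $0$ this is a Cauchy kernel plus a bounded function. At infinity it decays like $e^{-2|\sigma|}$, with its derivatives. Privalov's estimate gives
\begin{equation}\label{E:Priv}
|\mathcal T_\theta r|_{k,\sigma}\le C\|r\|_{C^{k,1/2}[\sigma-1,\sigma+2]}+C_k\int e^{-2|\sigma-\sigma'|}|r(\sigma')|\,d\sigma',
\end{equation}
with $C$ independent of $k$ and $\theta$.

We shall choose, in this order, a small $\delta$, a large $\Lambda$, a large $\ell$ and a small $\gamma_*\le1/100$. Put
\[
Y=e^\ell,\qquad L=e^{1/\gamma}\ge\ell^2 .
\]
Until $\ell$ is fixed, $C$ and $O(\cdot)$ denote absolute constants. The next lemma describes the core, where we drop the term of order $\gamma$ in \eqref{E:res}. The one after it describes the front, which we place at $\sigma=L$. Both are proved in Appendix~\ref{app}.

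\begin{lemma}\label{lem:core}
There is $\delta\in(0,\frac1{10})$ such that the following holds for large $\ell$. Let $c$ be real and $P$ be real and odd, with
\begin{equation}\label{E:P}
\begin{gathered}
|c|\le\delta\ell^{-2},\qquad\operatorname{supp}P\subset[-e^2Y,e^2Y],\\
P'(0)=0,\qquad\|Y^{-2}P(Y\cdot)\|_{C^{2,1/2}}\le\ell^{-3}.
\end{gathered}
\end{equation}
Then the problem
\[
(z-f)f'-f=cz-\mathcal C(P'),\qquad f(0)=-i
\]
has a solution on $\{|z|\le e^{\ell+5},\ \Im z\ge0\}$, holomorphic in the interior and continuous in $(P,c)$, with $f(-\bar z)=-\overline{f(z)}$. Let $R_1=-\Im f$ on the real axis, with associated $M_1,r_1,n_1$. Let $g=f/z$ and $g_*=-g(iY)\in\R$. Then
\begin{gather}
(y-\Re f)R_1+P=2M_1,\label{E:flux}\\
0.9\le\ell g_*\le1.1,\qquad n_1(\ell)=g_*^2+c+O(\ell^{-3}).\label{E:n1}
\end{gather}
Moreover, $\|f\|_{C^{2,1/2}[-9,9]}\le C$ and, for $1\le\sigma=\log|z|\le\ell+3$,
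\begin{equation}\label{E:g}
|zg'(z)|+|\partial_\sigma g(e^\sigma)|_{1,\sigma}+|r_1|_{2,\sigma}\le C\sigma^{-2}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:front}
Let $A_k=\sup_{\sigma\ge\ell}|A|_{k,\sigma}$, and assume that $A_2\le1/100$. The solution of $\gamma s_*'=\Phi(s_*,A)$, $s_*(L)=\frac12$, exists on $[\ell,\infty)$. On $[\ell,L]$ it satisfies
\[
\tfrac12\le s_*\le1.1,\qquad|s_*-1+A|\le C\Big(A^2+\sup_{[\sigma,\infty)}|A'|+e^{\sigma-L}\Big).
\]
On $[L,\infty)$ it satisfies $0.9\gamma\le s_*\le\frac12$, and on $[L+3,\infty)$ it satisfies $s_*\le2\gamma$.

Let $\nabla$ be a forward difference quotient with step less than $\frac14$. If $A_k<\infty$, then
\begin{equation}\label{E:sk}
|s_*|_{k+1,\sigma}\le C_k\gamma^{-k-2},\qquad
|\nabla s_*|_{k,\sigma}\le C\sup_{\sigma'\ge\ell}|\nabla A|_{k,\sigma'}+C_k(\log\sigma)^{C_k},
\end{equation}
and $|s_*|_{k,\sigma}\le C_k(\log\sigma)^{C_k}$. Here $C$ is absolute and $C_k$ depends only on $k$ and $A_k$.
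\end{lemma}

\subsection*{Proof of Lemma~\ref{lem:profile}: a fixed point problem}
Let $\mathcal B$ consist of the triples $(P,\varrho,c)$ which satisfy \eqref{E:P} and
\[
|\varrho|_{2,\sigma}\le\sigma^{-3/2}\qquad(\sigma\ge\ell).
\]
It is convex, and compact in the uniform norm. For $j=0,1$, let $\chi_j(\sigma)$ be a smooth cutoff equal to $1$ for $\sigma\le\ell+j$ and to $0$ for $\sigma\ge\ell+j+1$. We define a map $(P,\varrho,c)\mapsto(P^+,\varrho^+,c^+)$.

Take $f$ from Lemma~\ref{lem:core}, and define the even function $R$ by $r=\chi_0r_1+(1-\chi_0)\varrho$. The function $\mathcal CR-f$ is real on $[-Y,Y]$, so it extends to an odd holomorphic function in $|z|<Y$. Let $B_\infty\in\R$ be its derivative at $0$. We modify the definition of $h$ by a linear term, and set
\begin{gather*}
d=\mathcal CR-f-B_\infty z,\qquad h=\mathcal HR-B_\infty y,\\
A=-h/y,\qquad B(\sigma)=B_\infty+\frac2\pi\int_\sigma^\infty r .
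\end{gather*}
By \eqref{E:Priv} and \eqref{E:g}, we have $d/z=g_*-B(\ell)+O(\ell^{-3/2})$ for $\ell-1\le\log|z|\le\ell+3$, $\Im z\ge0$. On the real axis this holds in $C^{2,1/2}$ with respect to $\sigma$. The mean of $d/z$ over $|z|=Y$ is zero. Hence, using the Schwarz lemma for the second estimate,
\begin{equation}\label{E:B}
B(\ell)=g_*+O(\ell^{-3/2}),\qquad|d(z)|\le C\ell^{-3/2}Y^{-2}|z|^3\quad(|z|\le Y).
\end{equation}
Also $|A-B|_{2,\sigma}\le C\sigma^{-3/2}$ and $|B|\le C\ell^{-1/2}$ for $\sigma\ge\ell$. Thus Lemma~\ref{lem:front} applies. On $[\ell,\infty)$ we now \emph{define} $s$ and $n$ by
\[
s=\frac{\chi_1}{1+A}+(1-\chi_1)s_*,\qquad n'=2(s-1)n,\qquad n(\ell)=n_1(\ell).
\]
By \eqref{E:n1} we have $\frac12\le\ell^2n(\ell)\le2$, and by Lemma~\ref{lem:front},
\begin{equation}\label{E:sB}
s\ge\tfrac12,\qquad s-1=-B+O(B^2+\sigma^{-3/2}+e^{\sigma-L})\qquad\text{on }[\ell,L].
\end{equation}
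Fix a smooth nondecreasing $\Theta$ with $\Theta(x)=x$ for $x\le1$ and $\Theta(x)=2$ for $x\ge3$. Let $\tilde n=\Lambda\sigma^{-2}\Theta(\sigma^2n/\Lambda)$, and put
\[
P^+=-\chi_1R_1\Re d,\qquad\varrho^+=\tfrac\pi2\tilde ns .
\]
Let $c^+$ be the point of $[-\delta\ell^{-2},\delta\ell^{-2}]$ nearest to $c+B_\infty$.

We check that the image lies in $\mathcal B$. As a function of $x=y/Y\in[-e^2,e^2]$, the quotient $d/(Yx^3)$ is $O(\ell^{-3/2})$ in $C^{2,1/2}$, by \eqref{E:B} and the estimate before it. Applying Lemma~\ref{lem:core} on dyadic intervals shows that $x^3R_1/Y$ is $O(\ell^{-2})$ in the same norm. So $Y^{-2}P^+(Y\cdot)$ is $O(\ell^{-7/2})$, and \eqref{E:P} holds for $P^+$. Next, all derivatives of $\Theta\circ\exp$ are bounded. Hence Lemma~\ref{lem:front} gives
\[
|\varrho^+|_{2,\sigma}\le C\Lambda\sigma^{-2}(\log\sigma)^C\le\sigma^{-3/2}
\]
if $\ell$ is large.

Convergence in $\mathcal B$ implies local $C^2$ convergence and $L^1$ convergence, so the map is jointly continuous in $\gamma$ and $(P,\varrho,c)$. We use the continuation theorem of Leray and Schauder \cite{LS,Browder} in the following form: for a continuous family of self-maps of a compact convex subset of a Banach space, indexed by a compact interval, the set of pairs (parameter, fixed point) contains a connected set which projects onto the interval. It remains to study the fixed points.

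\subsection*{Proof of Lemma~\ref{lem:profile}: removing the modifications}
We claim that at a fixed point
\begin{equation}\label{claim:shoot}
B_\infty=0\qquad\text{and}\qquad n\le\Lambda\sigma^{-2}\quad\text{on }[\ell,\infty).
\end{equation}
Since $P=P^+$, identity \eqref{E:flux} becomes $(y-h)R_1=2M_1$ for $|y|\le eY$. So $n_1$ and $n$ solve the same equation on $[\ell,\ell+1]$, and they agree there. For large $\Lambda$ we have $\tilde n=n$ on this interval, whence $\varrho=r_1$ on it. Therefore
\[
R=R_1\ \text{ on }[-eY,eY],\qquad r=\tfrac\pi2\tilde ns\ \text{ and }\ B'=-\tilde ns<0\ \text{ on }[\ell,\infty).
\]

Let $\sigma_*$ be the zero of $B$ in $[\ell,L]$ if there is one, and $\sigma_*=L$ otherwise. On $[\ell,\sigma_*]$ we have $0\le B\le2/\ell$. By \eqref{E:sB} there is an absolute $c_1>0$ such that
\begin{equation}\label{E:mono}
n(\sigma)\ge c_1n(\sigma')\exp\int_\sigma^{\sigma'}B\qquad(\ell\le\sigma\le\sigma'\le\sigma_*).
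\end{equation}
Suppose that $\sigma^2n$ first reaches $\Lambda$ at some $\sigma'\le\sigma_*$. If $\Lambda>8/c_1$, then \eqref{E:mono} with $\sigma=\ell$ forces $\sigma'\ge2\ell$. On $[\sigma'/2,\sigma']$ we have $B'\le-n/2$, so $B(\sigma)\ge\frac12c_1n(\sigma')(\sigma'-\sigma)$. Now \eqref{E:mono} with $\sigma=\sigma'/2$ gives $4\ge c_1e^{c_1\Lambda/16}$. We fix $\Lambda$ so large that this is false. Thus $\tilde n=n\le\Lambda\sigma^{-2}$ on $[\ell,\sigma_*]$.

On this interval \eqref{E:sB} yields
\[
(n-B^2)'=2n(s-1+Bs)=O\big(\sigma^{-2}(\ell^{-2}+\sigma^{-3/2}+e^{\sigma-L})\big).
\]
Together with \eqref{E:n1} and \eqref{E:B}, this shows that
\begin{equation}\label{E:inv}
n(\sigma_*)-B(\sigma_*)^2=c+O(\ell^{-5/2}).
\end{equation}
If $B_\infty>0$, then $c=c^+$ forces $c=\delta\ell^{-2}$. Also $\sigma_*=L$, so the left side of \eqref{E:inv} is at most $\Lambda L^{-2}$. This is impossible.

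If $B_\infty<0$, then $c=-\delta\ell^{-2}$, and \eqref{E:inv} gives $B(\sigma_*)\ge\sqrt{\delta/2}/\ell$. Hence $\sigma_*=L$ and $B_\infty\ge B(L)-2\Lambda/L>0$, which is again impossible.

Therefore $B_\infty=0$ and $\sigma_*=L$. Beyond $L$ we have $n'\le-n$, and \eqref{claim:shoot} follows.

Consequently $h=\mathcal HR$, and $s$ and $n$ have their original meaning for $\sigma\ge\ell$. On $|y|\le eY$ we have $(y-h)R=2M$ and $R(0)=1$. So $R$ has no first zero, and it is bounded below there independently of the fixed point.

\subsection*{Proof of Lemma~\ref{lem:profile}: conclusion}
From now on $C_k$ may depend on $\ell$, but not on $\gamma$ or the fixed point. We first show that $R$ is smooth.

Let $G=\mathcal CR$. On $(-eY,eY)$ the imaginary part of $\Sigma=(z-G)G'-G$ is $2R-((y-h)R)_y=0$. So $\Sigma$ extends to a uniformly bounded holomorphic function in $|z|<eY$. Since $G'=(G+\Sigma)/(y-G)$ and $|y-G|\ge R$, all derivatives of $R$ are uniformly bounded on compact subsets of $(-eY,eY)$.

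For $\sigma\ge\ell$ we argue by induction. Assume that $A_k\le C_k$, and let $J=\sup_{\sigma\ge\ell}|\nabla A|_{k,\sigma}$, which is finite. By \eqref{E:rn}, \eqref{E:sk} and \eqref{claim:shoot},
\[
|\nabla r|_{k,\sigma}\le C\Lambda\sigma^{-2}\big(J+C_k(\log\sigma)^{C_k}\big).
\]
Then \eqref{E:Priv} gives $J\le C\Lambda\ell^{-2}J+C_k$, with $C$ independent of $k$. We fix $\ell$ so large that, in addition, $C\Lambda\ell^{-2}\le\frac12$. Letting the step of $\nabla$ tend to zero, we obtain $A_{k+1}\le C_{k+1}$.

Since $\partial_\sigma\log M=2s\ge\gamma$ for $\sigma\ge\ell$, the function $M$ is a diffeomorphism of $\R$. Let $\mathcal S$ be the set of pairs $(\gamma,M^{-1})$ arising from fixed points. By the uniform bounds, $M^{-1}\in C^\infty(\R)$ depends continuously on the fixed point. This proves (i).

By \eqref{E:res}, $\mathcal R=0$ for $\sigma\ge\ell+2$, and $\mathcal R=O(\gamma)$ where $q=y-h$. In between, $(1+A)s-1=(1-\chi_1)((1+A)s_*-1)$ is $O(\gamma)$ in every $C^k$, by the equation for $s_*$. This proves (iii).

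On $|y|\le e^2Y$, the inequalities in (ii) follow from the uniform bounds. For $\sigma\ge\ell+2$ and $a=M(y)$ we have
\[
(v')^{-2}=R^2=\pi ans^2\le Ca\sigma^{-2},\qquad\log a\le2\sigma+C,
\]
which gives the first inequality. We have $1/s\le C\log\sigma$, because $1/\gamma=\log L$. Integrating $\partial_\sigma\log a=2s$ then shows that $\log\sigma\le C(1+\log\lambda_0)$. So the second inequality follows from \eqref{E:rn} and Lemma~\ref{lem:front}. For the third, $\mathcal R=0$ implies
\[
1-\gamma-2\gamma av''/v'=1+\gamma-\gamma q_y=(1+\gamma+A)s-\gamma .
\]
This lies in $[\frac13,\frac32]$ for $\sigma\le L$. For $\sigma\ge L$ it lies in $[-\frac\gamma8,1]$, and there $1/a\le Ce^{-L}\ll\gamma$.

Finally let $\gamma\ge\gamma_1$, and allow constants to depend on $\gamma_1$. For $\sigma\ge L+3$ we have $s\le2\gamma$. Hence $a\le Cy^{4\gamma}$ and $|r|_{k,\sigma}\le C_ke^{-3\sigma/2}$. By \eqref{E:Priv}, $D^kh=O(y^{-1/2})=O(a^{-1/(8\gamma)})$. Variation of constants in
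\[
4\gamma(D-p)(D-\tfrac12)v=h
\]
gives the expansion in (iv). Its uniformity makes $\kappa$ and $\kappa'$ continuous, and $\kappa>0$ because $a\le Cv^{4\gamma}$. This completes the proof of Lemma~\ref{lem:profile}. \qed

\subsection*{An approximate solution}
A \emph{scale} is a smooth function $m(t)\in(0,1]$ such that
\[
\gamma(t):=\frac{tm'(t)}{2m(t)}\in\big(0,\tfrac1{16}\big],\qquad|t\gamma'|\le\gamma^2 .
\]
Let $w_0=(\alpha^2+m^2)^{1/2}$, $Z_0=w_0\partial_\alpha$ and $\lambda_0=1+\log(w_0/m)$. We call an odd function $X$ \emph{$(N,\epsilon)$-admissible} at time $t$ if
\begin{gather}
X_\alpha\ge c_0t(\gamma w_0)^{-1/2}\lambda_0,\qquad X_\alpha(0,t)\le2t(\gamma m)^{-1/2},\label{A1}\\
|Z_0^kX_\alpha|\le\Gamma_k(1+\log\lambda_0)^{\Gamma_k}X_\alpha\qquad(k\le N),\label{A2}\\
\frac m{4w_0}-\frac\gamma4\le\frac{tX_{\alpha t}}{X_\alpha}\le2,\qquad
\Big|\frac{tX_{\alpha t}}{X_\alpha}(0,t)-1\Big|\le\epsilon,\label{A3}\\
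\sum_{k\le N}\|Z_0^k(X_{tt}-F[X])\|\le\epsilon\gamma^{1/2}m/t .\label{A4}
\end{gather}
In \eqref{A4} we use $F$ if $X=\alpha$ for $|\alpha|\ge1$, and $F_0$ otherwise. With $F_0$, these conditions are invariant under the rescaling
\begin{equation}\label{E:scale}
X\mapsto t_0m_0^{1/2}X(\alpha/m_0,t/t_0),\qquad m\mapsto m_0\,m(t/t_0).
\end{equation}
We call $X$ \emph{tame} on $|\alpha|\ge b$ if there, for small $t$ and all $k$,
\begin{gather*}
X_\alpha\ge c>0,\qquad|(\alpha\partial_\alpha)^kX_\alpha|+|(\alpha\partial_\alpha)^kX_{\alpha t}|\le C_kX_\alpha,\\
|(\alpha\partial_\alpha)^kX_{tt}|\le C_kt^{-3/4}|\alpha|^{-1},
\end{gather*}
and if either $X_\alpha\ge c\alpha^2$ there, or $X=\alpha$ for $|\alpha|\ge1$.

\begin{lemma}\label{lem:local}
Let $X$ and $X^\circ$ be odd, increasing and tame on $|\alpha|\ge b$. Suppose that $X=X^\circ$ and $|Z_0^kX|\le C_k$ on $|\alpha|\le4b$. Suppose also that $ct^{1/8}\le m\le Ct^c$ and $\gamma\ge c$. Then there is $t_*>0$, depending only on $N,\epsilon,b$ and these constants, with the following property. If $X^\circ$ is $(N,\epsilon)$-admissible at a time $t\le t_*$, then $X$ is $(N,2\epsilon)$-admissible at that time.
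\end{lemma}

The proof is in Appendix~\ref{app}.

\begin{lemma}[Approximate solution]\label{lem:approx}
There exist a scale $m$ and a smooth odd $\bar X$, defined for small $t>0$, with the following properties. We have $m,\gamma\to0$ as $t\to0$. For every $N$, the function $\bar X$ is $(N,1/N)$-admissible at all small times. Moreover $\bar X=\alpha$ for $|\alpha|\ge1$, $\bar X_\alpha$ is bounded, $|\bar X_t|\le U/2$, and $\bar X$ is tame on $|\alpha|\ge b$ for every $b>0$.
\end{lemma}

\begin{proof}
We write $v\in\mathcal S$ and denote its parameter by $\gamma_v$. By Lemma~\ref{lem:profile}(ii) and (iii), $X_v$ with the scale $t^{2\gamma_v}$ is $(N,C_N\gamma_v)$-admissible, with room in the inequalities not involving $\epsilon$. By (iv), for $\alpha\ge b$ and $t\le1$,
\begin{equation}\label{E:far}
X_v=\gamma_v^{-1/2}(\kappa\alpha^p+\kappa't\alpha^{1/2})+O(t^{5/4}\alpha^{-1}),
\end{equation}
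and the remainder may be differentiated by $\alpha\partial_\alpha$ and $t\partial_t$. So $X_v$ is tame. Also
\begin{equation}\label{E:size}
|Z_0^kX_v|\le C_{k,v}w_0^p,\qquad|\partial_tX_v|\le C_vw_0^{1/2}.
\end{equation}

\emph{Transitions.} Fix an even cutoff $0\le\psi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $t\le1$, define the transition from $v$ to $\tilde v$ by
\[
X=X_v+\psi(\alpha)\psi(t)(X_{\tilde v}-X_v),\qquad
\log m=2\big(\gamma_v+\psi(t)(\gamma_{\tilde v}-\gamma_v)\big)\log t .
\]
Suppose that $X_v$ is $(N,\epsilon)$-admissible for all $v$ near a point of $\mathcal S$. We claim that all transitions within some neighborhood of that point are $(N,2\epsilon)$-admissible for $0<t\le1$.

Indeed, by \eqref{E:far} and the continuity of $\kappa$, the transitions within a small neighborhood are uniformly tame on $|\alpha|\ge\frac18$. Lemma~\ref{lem:local} with $X^\circ=X_{\tilde v}$ proves the claim for $t\le t_*$, with a uniform $t_*$. On $[t_*,1]$, the difference $X-X_v$ is supported in $|\alpha|\le1$. As the neighborhood shrinks, $X-X_v$ and $mt^{-2\gamma_v}-1$ tend to zero with all derivatives. So the claim holds there too.

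\emph{A chain of profiles.} For small $\gamma_*$ there are positive integers $N_i\to\infty$ such that $X_v$ is $(N_i,1/(4N_i))$-admissible whenever $\gamma_v<2^{1-i}\gamma_*$. For $i\ge0$, cover the compact set $\mathcal S\cap\{2^{-i-1}\le\gamma/\gamma_*\le2^{-i}\}$ by finitely many open neighborhoods as in the claim, with $N=N_i$ and $\epsilon=1/(4N_i)$. We take them inside $\{2^{-i-2}<\gamma/\gamma_*<2^{1-i}\}$.

Join two of these sets when they intersect. The resulting graph is locally finite, and by Lemma~\ref{lem:profile}(i) it has an infinite component. K\"onig's lemma gives an infinite path of distinct sets $\mathcal U_0,\mathcal U_1,\dots$. Choose $v_j\in\mathcal U_j\cap\mathcal U_{j+1}$. Then $\gamma_{v_j}\to0$, and the transition from $v_{j-1}$ to $v_j$ is $(N'_j,1/(2N'_j))$-admissible, where $N'_j\to\infty$.

\emph{Gluing.} We choose times $t_j\le t_{j-1}/4$ inductively, and put
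\[
m_0=t_0^{2\gamma_{v_0}},\qquad m_j=m_{j-1}(t_j/t_{j-1})^{2\gamma_{v_{j-1}}}.
\]
Let $X_j$ be the rescaling \eqref{E:scale} of $X_{v_j}$ by $(m_j,t_j)$. By self-similarity, $X_{j-1}$ is the rescaling of $X_{v_{j-1}}$ by the same pair.

Take $t_0$ small. Let $\phi$ be odd and smooth away from $0$, with $\phi'>0$ there, equal to $X_0(\cdot,0+)$ on $[-m_0,m_0]$ and to $\alpha$ for $|\alpha|\ge1$. Define
\begin{align*}
\bar X_0&=\phi+\psi(\alpha/m_0)(X_0-\phi),\\
\bar X_j&=\bar X_{j-1}+\psi(\alpha/m_j)\psi(t/t_j)(X_j-X_{j-1}).
\end{align*}
For small $t$, the function $\bar X_0$ is increasing and tame away from $0$, and $|\partial_t\bar X_0|\le Cm_0^{1/2}\le U/4$.

Let $j\ge1$ and $b=m_{j-1}/8$. For $t\le t_j$ and $|\alpha|\le4b$, the function $\bar X_j$ equals the rescaled transition from $v_{j-1}$ to $v_j$, and we give it the scale of that transition. Once $m_j\le b$, these two functions equal $\bar X_{j-1}$ and $X_{j-1}$ on $|\alpha|\ge b$. Together with \eqref{E:size}, this shows that Lemma~\ref{lem:local} applies with constants independent of $t_j$. Hence, if $t_j$ is small enough, $\bar X_j$ is $(N'_j,1/N'_j)$-admissible for all $t\le t_j$. It is again tame away from $0$.

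By \eqref{E:size}, the $t$- and $\alpha$-derivatives of $\bar X_j-\bar X_{j-1}$ are $O(m_j^{1/2})$ and $O(t_jm_j^{-1/2})$. Decreasing $t_j$, we make both smaller than $2^{-j-2}U$. Now let $\bar X=\bar X_j$, with its scale, on $[t_{j+1},t_j]$ for $j\ge1$.
\end{proof}

\subsection*{The correction}
Fix $\bar X$ and $m$ as in Lemma~\ref{lem:approx}. A dot denotes $t\partial_t$. Let $\mu=m\gamma^{-1/2}$. Since $|\dot\gamma|\le\gamma^2$, the function $m^{1/2}/\gamma$ is nondecreasing. Also $t\le Cm^8$. Hence
\begin{equation}\label{E:mu}
(\mu^2)^{\textstyle\cdot}\ge3\gamma\mu^2,\qquad m/\gamma\to0,\qquad t/\gamma\to0 .
\end{equation}
We use $w$, $Z$, $\lambda$ with $m=m(t)$. Note that $Z=\langle\alpha\rangle^{-1}Z_0$, that $1/w\le1+1/w_0$, and that $\bar X=\alpha$ for $|\alpha|\ge1$. So \eqref{A1}, \eqref{A2} and \eqref{A4} hold with $w,Z,\lambda$ in place of $w_0,Z_0,\lambda_0$, up to constants. For small $t$, \eqref{A3} gives
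\begin{equation}\label{E:strain}
t\bar X_{\alpha t}/\bar X_\alpha\ge m/(4w)-\gamma/3 .
\end{equation}

For small $\tau>0$, let $X=\bar X+\xi$ be the solution of \eqref{E:X} with $\xi=\xi_t=0$ at $t=\tau$. Fix $k\ge7$. Let $\bp$, $\bb$, $\mathbf e$ be the vectors with components
\[
p_j=\partial_t(Z^j\xi),\qquad b_j=t^{-1}Z^j\xi,\qquad e_j=tZ^j(F[\bar X]-\bar X_{tt})\qquad(0\le j\le k).
\]
By \eqref{A4}, $\|\mathbf e\|\le\epsilon\gamma\mu$ for some nondecreasing function $\epsilon=\epsilon_k(t)$ with $\epsilon_k(0+)=0$. We shall show that there are $T_k$ and $C_k$, independent of $\tau$, such that the solution exists on $[\tau,T_k]$ and
\begin{equation}\label{claim:main}
\|\bp\|+\|\bb\|\le C_k\epsilon_k\mu\qquad\text{on }[\tau,T_k].
\end{equation}

\subsection*{Proof of \eqref{claim:main}}
By continuity and Theorem~\ref{thm:lwp}, it suffices to prove \eqref{claim:main} under the assumption $\|\bp\|+\|\bb\|\le\delta_k\mu$, where $\delta_k$ is a small constant. Below, constants depend on $k$, and $T_k$ is decreased when necessary.

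We have $[t\partial_t,Z]=2\gamma m^2w_0^{-2}Z$. The Sobolev inequality on intervals of length $w$, together with \eqref{A1}, gives
\begin{equation}\label{E:point}
\begin{gathered}
|t\xi_{\alpha t}|+\sum_{j\le k-2}|Z^j\xi_\alpha|\le C\frac{\|\bp\|+\|\bb\|}\mu\,\frac mw\bar X_\alpha\le\frac m{10w}\bar X_\alpha,\\
|\xi_t|\le C(m/\gamma)^{1/2}.
\end{gathered}
\end{equation}
So Lemma~\ref{lem:comm} applies at all orders up to $k$, with $\nu=C\gamma t^{-2}$. Let $\mathcal L_j=\mathcal L_X$ for $j\ge1$ and $\mathcal L_0=\int_0^1\mathcal L_{X^\theta}\,d\theta$, and denote their kernels by $\mathcal K_j$. The terms $t[\partial_t^2,Z^j]\xi$ are bounded by $C\gamma m^2w_0^{-2}(|\bp|+|\bb|)$. Therefore
\begin{equation}\label{E:sys}
\dot b_j=p_j-b_j,\qquad\dot p_j+t^2\mathcal L_jb_j=g_j+e_j,
\end{equation}
where $g_0=0$ and $\|\lambda^{1/2}\mathbf g\|\le C\gamma(\|\bp\|+\|\bb\|)$.

\emph{Dissipation.} By \eqref{E:strain} and \eqref{E:point},
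\[
t\,\Delta X^\theta_t/\Delta X^\theta\ge m/(9w_*)-2\gamma/5 .
\]
In \eqref{E:Kt} we use $\vartheta\ge1$ when this quotient is positive, and $\vartheta\le2+\pi|x|$ when it is negative. Since $X^\theta_t$ is bounded and $t/\gamma\to0$, we find that $\dot{\mathcal K}_j\le(\gamma-m/(9w_*))\mathcal K_j$. Let
\begin{gather*}
Q(\bb)=\sum_jt^2\langle\mathcal L_jb_j,b_j\rangle,\qquad E=\|\bp\|^2+Q(\bb),\\
\mathcal D=\sum_j\frac{t^2}{18}\iint\frac m{w_*}\mathcal K_j(\Delta b_j)^2 .
\end{gather*}
Then
\begin{equation}\label{E:E}
\dot E+\mathcal D\le\gamma Q(\bb)+2\langle\bp,\mathbf g+\mathbf e\rangle .
\end{equation}

The same inequality holds for each component. For the energy $E^0$ of the component $j=0$ it gives $\dot E^0\le2\gamma E^0+\gamma\epsilon^2\mu^2$. By \eqref{E:mu}, $E^0\le\epsilon^2\mu^2$. Since $b_j=t^{-1}\int_\tau^tp_j$, we conclude that
\begin{equation}\label{E:low}
\|b_0\|\le\epsilon\mu .
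\end{equation}

\emph{A modified energy.} Let $\Psi=\psi(\alpha/(a_1m))$ and $I=[-2a_1m,2a_1m]$. We fix $a_1$ large, so that $\lambda$ is large wherever $\Psi\ne1$. Then
\[
2\langle\bp,\mathbf g\rangle\le\tfrac\gamma8(\|\bp\|^2+\|\bb\|^2)+C_1\gamma\langle\Psi\bp,\bp\rangle .
\]
To remove the last term we use $V=\langle\Psi\bp,\bb\rangle$. By \eqref{E:sys} and $|\dot\Psi|\le C\gamma1_I$,
\[
\dot V\ge\tfrac12\langle\Psi\bp,\bp\rangle-Q(\bb)^{1/2}Q(\Psi\bb)^{1/2}-C\|\bb\|_{L^2(I)}^2-C\gamma^2(\|\bp\|^2+\|\bb\|^2)-\|\mathbf e\|^2 .
\]
By \eqref{A1}, $t^2\mathcal K_j\le C\gamma w_*\lambda_*^{-2}|\alpha-\beta|^{-2}$. In particular $t^2\int_{\R\setminus I}\mathcal K_j\,d\beta\le C\gamma$ for $\alpha\in\operatorname{supp}\Psi$. On $I\times I$ we have $w_*\le Cm$ and $|\Delta\Psi|\le C|\alpha-\beta|/m$. These bounds give
\[
Q(\Psi\bb)\le C\mathcal D+C\gamma\|\bb\|_{L^2(I)}^2 .
\]

Now let $\mathcal E=E+\frac\gamma4\|\bb\|^2-2C_1\gamma V$. For small $\gamma$ we have $\mathcal E\ge\frac34E$. We add the preceding inequalities to \eqref{E:E}, and use
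\begin{gather*}
(\|\bb\|^2)^{\textstyle\cdot}\le\|\bp\|^2-\|\bb\|^2,\qquad
2\langle\bp,\mathbf e\rangle\le\gamma\|\bp\|^2+\gamma\epsilon^2\mu^2,\\
2C_1Q(\bb)^{1/2}Q(\Psi\bb)^{1/2}\le\tfrac12Q(\bb)+2C_1^2Q(\Psi\bb).
\end{gather*}
Since $|\dot\gamma|\le\gamma^2$, the result for small $\gamma$ is
\begin{equation}\label{E:EE}
\dot{\mathcal E}+\tfrac12\mathcal D\le\tfrac32\gamma E+C_2\gamma\|\bb\|_{L^2(I)}^2+2\gamma\epsilon^2\mu^2 .
\end{equation}

On $I$ we have $X^\theta_\alpha\le Ct(\gamma m)^{-1/2}$, by \eqref{A1} and \eqref{A2}. Hence
\[
\mathcal D\ge c\gamma m\iint_{I\times I}\frac{(\Delta b_k)^2}{(\alpha-\beta)^2}\,d\alpha\,d\beta .
\]
In the variable $\alpha/m$ the interval $I$ is fixed, and $Z$ is a uniformly smooth and nondegenerate vector field. Since $b_j=Z^jb_0$, interpolation of $H^k$ between $L^2$ and $H^{k+1/2}$ gives
\[
C_2\gamma\|\bb\|_{L^2(I)}^2\le\tfrac12\mathcal D+C\gamma\|b_0\|^2 .
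\]
With \eqref{E:low} and \eqref{E:EE}, we arrive at $\dot{\mathcal E}\le2\gamma\mathcal E+C\gamma\epsilon^2\mu^2$. By \eqref{E:mu}, $\mathcal E\le C\epsilon^2\mu^2$. This bounds $\bp$, and hence $\bb=t^{-1}\int_\tau^t\bp$. The proof of \eqref{claim:main} is complete.

\subsection*{Proof of Theorem~\ref{thm:main}}
Fix a small $T\le T_7$. By \eqref{claim:main} and Theorem~\ref{thm:lwp}, every Sobolev norm of $\xi$ and $\xi_t$ is bounded on compact subsets of $(0,T]$ as $\tau\to0$. A subsequence converges locally smoothly to a solution $X$ of \eqref{E:X} with $X-\alpha\in C^\infty((0,T];H^\infty)$. It is odd, because the approximants are odd by uniqueness. It satisfies \eqref{claim:main} on $(0,T_k]$ for every $k$.

Define $\eta$ and $u$ by \eqref{E:Euler} from the reversed solution $X(\alpha,T-t)$. By \eqref{E:point} and Lemma~\ref{lem:approx}, $|X_t|\le U$ and $X_\alpha\le C$. These are the bounds for $u$ and $1+\eta$.

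The quantity $-(T-t)\partial_xu$ equals $tX_{\alpha t}/X_\alpha$ evaluated at time $T-t$. By \eqref{A3} and \eqref{E:point}, its absolute value is at most $3$. By \eqref{A3}, \eqref{claim:main} and \eqref{E:point}, it tends to $1$ at $\alpha=0$. Integrating in time gives $X_\alpha(0,t)=t^{1+o(1)}$, which is the asserted growth of $\eta(0,t)$.

Finally, $|x|\ge b$ implies $|\alpha|\ge b/C$. There $\bar X$ is tame, and \eqref{claim:main} bounds all $\alpha$-derivatives of $\xi$ and $\xi_t$. This completes the proof. \qed

\appendix
\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
Moving $\alpha$ and $\beta$ together along the flow of $Z$, we see that $Z$ passes under the principal value as $Z_\alpha+Z_\beta+w'(\beta)$. We have $|w'|\le1$, and all $Z^jw'$ are bounded uniformly in $m$. Hence $Z^kF[X]$ is a sum of terms
\[
\PV\int c(\beta)K^{(n)}(\Delta X)\prod_{i=1}^n\Delta Z^{j_i}X\,d\beta,\qquad j_i\ge1,\quad\sum j_i\le k,
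\]
with $c$ and $Zc$ bounded. The only term containing $Z^kX$ is $-\mathcal L_XZ^kX$.

We set aside $-\mathcal L_XZ^k\xi$. In what remains, we write the difference between $X$ and $\bar X$ as the integral of a $\theta$-derivative. This leaves terms of the form
\[
\mathcal T\zeta=\PV\int\frac{G(\alpha,\beta)}{(\alpha-\beta)^2}\Delta\zeta\,d\beta,\qquad
G=c(\beta)(\alpha-\beta)^2K^{(n)}(\Delta X^\theta)\prod_{i=1}^{n-1}\Delta f_i .
\]
Here $\zeta=Z^j\xi$, $j\le k-1$, is the factor of highest order in $\xi$. There are at most $k$ factors $f_i$, and each is $Z^l\bar X$ with $l\le k$, or $Z^l\xi$ with $l\le k/2$. The operator $\mathcal L_{X^\theta}$ has the same form. So it suffices to prove
\begin{equation}\label{E:T}
\|\lambda^{1/2}\mathcal T\zeta\|\le C\nu(\|\zeta\|+\|Z\zeta\|).
\end{equation}

The hypotheses give $|f_i'|+w|f_i''|\le C\lambda^{1/(2k+2)}X^\theta_\alpha$. The function $x^{n+1}K^{(n)}(x)$ is bounded together with its derivative, and $w\lambda^{-2}\le Cw_*\lambda_*^{-2}$ between $\alpha$ and $\beta$. Writing each difference as the integral of a derivative, we find that
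\[
|G|\le C\nu w_*\lambda_*^{-3/2}.
\]
The same bound holds for $w|\partial_\beta G|$ when $|\alpha-\beta|\le w(\alpha)/4$.

In this near region we replace $G(\alpha,\beta)$ by $G(\alpha,\alpha)$. After an integration by parts, the main term is a truncated Hilbert transform of $\zeta'$ plus averages of $\zeta'$. The error is bounded by averages of $|\zeta'|$. On an interval of length comparable to $w$, the $L^2$ norm of both is at most $C\nu\lambda^{-3/2}$ times that of $Z\zeta$ on a comparable interval. Summing the squares proves \eqref{E:T} for the near region.

In the far region $|\alpha-\beta|\ge w(\alpha)/4$ we have
\[
\int\frac{w_*\lambda_*^{-3/2}}{(\alpha-\beta)^2}\,d\beta\le C\lambda(\alpha)^{-1/2},\qquad
\frac{w_*}{(\alpha-\beta)^2}\le\frac C{|\alpha|+|\beta|}+\frac C{\langle\alpha-\beta\rangle^2}.
\]
The first bound handles the term with $\zeta(\alpha)$. The second, with the inequalities of Hilbert and Young, handles the term with $\zeta(\beta)$.
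\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $S=cz-\mathcal C(P')$. Since $P'$ is even and vanishes at $0$, we have $S(0)=0$. By Privalov's estimate, $S'-c$ is $O(\ell^{-3})$ in $C^{1/2}$ as a function of $z/Y$. Thus $S/z=c+O(\ell^{-3})$.

Let $W$ be the principal Lambert function of $-iz$, so that $z=iWe^W$. For $\Im z\ge0$ we have $\Re W\ge0$, the quantity $|1+W|$ is comparable to $\log(2+|z|)$, and $|dW/dz|\le C/\langle z\rangle$. We substitute
\[
f=-ie^W\Big(1+\frac\omega{1+W}\Big),\qquad\varpi=\frac\omega{(1+W)^2}.
\]
Then $z-f=ie^W(1+W)(1+\varpi)$, and the equation becomes
\[
(1+\varpi)\frac{d\omega}{dW}=-W(1+W)\Big(\varpi^2+\frac Sz\Big),\qquad\omega(0)=0 .
\]

We integrate along rays from $z=0$. As long as $|\varpi|^2\le\delta\ell^{-2}$, we obtain $|\omega|\le C\delta\ell^{-2}|1+W|^3$, and hence $|\varpi|\le C\delta/\ell$. For small $\delta$ this improves the assumption, so the solution exists on the half disc. Holomorphy and continuity follow from the dependence of solutions on parameters, and the symmetry follows from uniqueness. Moreover,
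\[
g=-\frac{1+O(\delta)}W,\qquad|z-f|\ge C^{-1}\langle z\rangle .
\]
This gives the bounds on $g_*$ and on $[-9,9]$.

The equation may be written as $(zf-f^2/2)'-2f=S$. Integrating its imaginary part along the real axis gives \eqref{E:flux}. It may also be written as
\[
zg'=\frac{g^2+S/z}{1-g}.
\]
This gives \eqref{E:g}, because $g$ is real on the imaginary axis and $r_1=-\Im g$. On $|z|=Y$ it gives $zg'=g_*^2+c+O(\ell^{-3})$. Integrating along the arc from $iY$ to $Y$, we find that $r_1(\ell)=\frac\pi2(g_*^2+c)+O(\ell^{-3})$. Now \eqref{E:n1} follows from \eqref{E:flux}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:front}]
For $|A|,\gamma\le1/100$, direct calculation shows that
\begin{align*}
&\Phi\le-0.07\ \text{ on }[\tfrac12,0.9],&&\Phi>0\ \text{ at }s=0.9\gamma\text{ and }s=1.1,\\
&\Phi\le-s^2/5\ \text{ on }[2\gamma,\tfrac12],&&\partial_s\Phi\ge\tfrac12\ \text{ on }[0.9,1.1].
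\end{align*}
Integrating in both directions from $L$, we obtain the stated ranges for $s_*$, and also $0.9\le s_*\le1.1$ on $[\ell,L-1]$. The first bound in \eqref{E:sk} follows by differentiating the equation.

If $\gamma\zeta'=b\zeta+G$ and $b\ge\frac12$ on $[\sigma,\sigma']$, then Duhamel's formula gives
\begin{equation}\label{E:Duh}
|\zeta(\sigma)|\le e^{-(\sigma'-\sigma)/(2\gamma)}|\zeta(\sigma')|+2\sup_{[\sigma,\sigma']}|G|.
\end{equation}
Take $\zeta=s_*'$ and $\sigma'=L-1$. We obtain $|s_*'|\le C$ on $[\ell,L-2]$, and $\gamma|s_*'|\le C\sup_{[\sigma,\infty)}|A'|+Ce^{\sigma-L}$ on $[\ell,L]$. The equation itself gives $s_*-1=-A+O(A^2+\gamma|s_*'|)$ there. This proves the estimate for $s_*-1+A$.

We prove the remaining bounds by induction on $k$. For $\sigma\ge L/2$ they follow from the first bound in \eqref{E:sk}, since $1/\gamma\le2\log\sigma$. Assume that $|s_*|_{k,\sigma}\le C_k(\log\sigma)^{C_k}$, which we know for $k=0$, and let $\sigma\le L/2$. The function $\zeta=\nabla s_*^{(k)}$ solves
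\[
\gamma\zeta'=b\zeta+G,\qquad G=b_1\nabla A^{(k)}+G_1 .
\]
Here $b\ge\frac12$, the $C^{1/2}$ norms of $b$ and $b_1$ are bounded by an absolute constant, and $|G_1|_{0,\sigma}\le C_k(\log\sigma)^{C_k}$. We apply \eqref{E:Duh}, with $\sigma'=\sigma+1$, to $\zeta$ and to its increments. This gives
\[
|\zeta|_{0,\sigma}\le C\|G\|_{C^{1/2}[\sigma,\sigma+4]}+C_ke^{-1/(2\gamma)}\gamma^{-k-2},
\]
which proves the second bound in \eqref{E:sk}. If $A_{k+1}<\infty$, we let the step of $\nabla$ tend to zero and obtain the induction hypothesis for $k+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
On $|\alpha|\le4b$, the conditions \eqref{A1}--\eqref{A3} are the same for $X$ and $X^\circ$. On $|\alpha|\ge b$ they follow from tameness when $t$ is small. Indeed, there $tw_0^{-1/2}\lambda_0$, $m/w_0$ and $tX_{\alpha t}/X_\alpha$ tend to zero uniformly, while $\lambda_0\to\infty$ and $\gamma\ge c$.

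It remains to compare the residuals. On $|\alpha|\le2b$ the accelerations agree, and the two forces differ by $G(X(\alpha,t))$. If $X$ uses $F$ and $X^\circ$ uses $F_0$, then
\[
G(x)=\int_{|\beta|\le4b}(K-K_0)(x-X(\beta))\,d\beta+\int_{|\beta|>4b}\big(K(x-X(\beta))-K_0(x-X^\circ(\beta))\big)\,d\beta .
\]
The other cases are alike, the first integral being absent when the kernels coincide. The function $K-K_0$ is smooth, and in the second integral the arguments stay away from zero. So $G$ and its derivatives are bounded on the relevant range, and so is $Z_0^k(G(X))$.

On $|\alpha|\ge2b$, tameness shows that each force and its $Z_0$-derivatives are $O(|\alpha|^{-2})$. For $F_0$ this follows by rescaling a dyadic interval around $\alpha$. For $F$ it follows from $F[\alpha]=0$ and the exponential decay of $K$. The accelerations and their derivatives are $O(t^{-3/4}|\alpha|^{-1})$.

Thus the left sides of \eqref{A4} for $X$ and $X^\circ$ differ by $O(t^{-3/4})$. This is less than $\epsilon\gamma^{1/2}m/t$ for small $t$, because $m/t\ge ct^{-7/8}$.
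\end{proof}

\begin{thebibliography}{MRRS22}

\bibitem[BKK24]{BKK} J. Bae, Y. Kim and B. Kwon, \emph{Delta-shock for the pressureless Euler--Poisson system}, arXiv:2407.15669.

\bibitem[Bro60]{Browder} F. E. Browder, \emph{On continuity of fixed points under deformations of continuous mappings}, Summa Brasil. Math. \textbf{4} (1960), 183--191.

\bibitem[CJ22]{CJ} Y.-P. Choi and I.-J. Jeong, \emph{On well-posedness and singularity formation for the Euler--Riesz system}, J. Differential Equations \textbf{306} (2022), 296--332.

\bibitem[CJL24]{CJL} Y.-P. Choi, J. Jung and Y. Lee, \emph{The global Cauchy problem for the Euler--Riesz equations}, arXiv:2402.00674.

\bibitem[GGL18]{GGL} Y. Gao, Y. Gao and J.-G. Liu, \emph{Large time behavior, bi-Hamiltonian structure and kinetic formulation for complex Burgers equation}, arXiv:1812.09699.

\bibitem[Gra98]{Grassin} M. Grassin, \emph{Global smooth solutions to Euler equations for a perfect gas}, Indiana Univ. Math. J. \textbf{47} (1998), 1397--1432.

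\bibitem[HP19]{HP} V. M. Hur and A. K. Pandey, \emph{Modulational instability in a full-dispersion shallow water model}, Stud. Appl. Math. \textbf{142} (2019), 3--47.

\bibitem[HT18]{HT} V. M. Hur and L. Tao, \emph{Wave breaking in a shallow water model}, SIAM J. Math. Anal. \textbf{50} (2018), 354--380; arXiv:1608.04681.

\bibitem[Hur17]{Hur} V. M. Hur, \emph{Wave breaking in the Whitham equation}, Adv. Math. \textbf{317} (2017), 410--437.

\bibitem[LS34]{LS} J. Leray and J. Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. \textbf{51} (1934), 45--78.

\bibitem[LSSW26]{LSSW} P. Liu, J.-C. Saut, S. Sun and Y. Wang, \emph{Refined wave breaking for the one-dimensional nonlinear shallow water equations}, arXiv:2602.21561.

\bibitem[Mer90]{Merle} F. Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. \textbf{129} (1990), 223--240.

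\bibitem[MRRS22]{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On the implosion of a compressible fluid I, II}, Ann. of Math. \textbf{196} (2022).

\bibitem[OP24]{OP} S.-J. Oh and F. Pasqualotto, \emph{Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation}, Arch. Ration. Mech. Anal. \textbf{248} (2024).

\bibitem[Pau22]{Paulsen} M. O. Paulsen, \emph{Long time well-posedness of Whitham--Boussinesq systems}, Nonlinearity \textbf{35} (2022), 6284--6348.

\bibitem[RS93]{RS} L. C. G. Rogers and Z. Shi, \emph{Interacting Brownian particles and the Wigner law}, Probab. Theory Related Fields \textbf{95} (1993), 555--570.

\bibitem[SW22]{SW} J.-C. Saut and Y. Wang, \emph{The wave breaking for Whitham-type equations revisited}, SIAM J. Math. Anal. \textbf{54} (2022), 2295--2319.

\bibitem[Whi74]{Whitham} G. B. Whitham, \emph{Linear and nonlinear waves}, Wiley, New York, 1974.

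\bibitem[Yan21]{Yang} R. Yang, \emph{Shock formation of the Burgers--Hilbert equation}, SIAM J. Math. Anal. \textbf{53} (2021), 5756--5802.

\end{thebibliography}

\end{document}
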